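\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}

\title{Beyond Black-Box Barriers for\\ All-Pairs Triangle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a relation $R\subseteq\Z^3$, an $R$-triangle is a triangle whose edge weights form a triple in $R$. Vassilevska Williams and Williams turned any $T(n)$-time algorithm for detecting an $R$-triangle into an $O(n^2T(n^{1/3}))$-time algorithm for finding every edge that lies in one. Sheffield, Vassilevska Williams and Xi recently proved that the resulting exponent is optimal for black-box reductions, which must work for all $R$ at once.

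We remove the black-box hypothesis. We construct one decidable relation for which every reduction has oracle cost $\Omega(n^2T(n^{1/3}))$, even if it is randomized, non-uniform and designed for that relation. This is tight up to a constant factor.

We also study reductions from listing $n^2$ triangles to all-edge detection at cost $n^c$. Here a separation was known only for reductions that never duplicate an edge weight, and the upper and lower bounds did not meet. We separate the problems for unrestricted reductions whenever $2\le c<3$, and give a reduction with oracle cost $\Ot(n^{9/(6-c)})$. This cost is optimal among all reductions when $c\ge 9/4$, and among non-duplicating reductions for every $c$. Finally, we show that the known reduction between ``rotated'' matrix products is optimal among all reductions when $c\ge5/2$.
\end{abstract}

\section{Introduction}

Many equivalences in fine-grained complexity rest on one reduction, which computes $n^2$ output bits using an algorithm that returns a single bit. Fix $R\subseteq\Z^3$ and an edge-weighted graph with parts $I,J,K$ of $n$ vertices each. The \defn{weight triple} of a triangle $ijk$ is $(w(i,j),w(j,k),w(i,k))$, and the triangle is an \defn{$R$-triangle} if this triple lies in $R$. The reduction connects two problems.
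\begin{enumerate}
\item \textbf{$R$-Triangle} (detection): decide whether the graph has an $R$-triangle.
\item \textbf{All-Edge $R$-Triangle} (all-edge detection): report every edge that lies in an $R$-triangle.
\end{enumerate}
Vassilevska Williams and Williams \cite{VW10} showed that time $T(n)$ for the first problem gives time $O(n^2T(n^{1/3}))$ for the second. A saving of $n^{\eps}$ over brute force thus shrinks to $n^{\eps/3}$.

Sheffield, Vassilevska Williams and Xi \cite{SVX26} asked whether this loss can be reduced for every fixed $R$. Their main theorem says that no \emph{black-box} reduction reduces it: for each proposed reduction, there is a relation on which it fails. This leaves open the statement with the quantifiers exchanged.

\begin{center}
\emph{Question: Does every relation $R$ admit a tighter reduction of its own?}
\end{center}

We show that the answer is no. The same relation gives lower bounds for two other reductions studied in \cite{SVX26}, for which even a black-box separation was open.

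We use a permissive notion of reduction, so that the lower bounds cover the usual ones.

\begin{definition}\label{def:red}
Fix $R$. A \defn{reduction} between two $R$-triangle problems is a randomized word-RAM algorithm that solves the first with probability at least $2/3$, given an oracle for the second. It may depend on $R$, receive $n^4$ bits of advice depending on $R$ and $n$, run for $n^4$ steps, and query arbitrary weighted tripartite graphs. If a query with $q$ vertices costs $T(q)$, the \defn{oracle cost} of the reduction is the worst-case total cost of its queries.
\end{definition}

Brute force takes $O(n^3)$ steps, so the time limit excludes no reduction of interest. A $(T,T')$ fine-grained reduction, black-box or not, has oracle cost $\Ot(T'(n))$ and must also run in that time. All our hard inputs have weights in $\{1,\dots,n^7\}$.

\section{Main results for fine-grained complexity}

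\subsection{Reducing all-edge detection to detection}

Call $T\colon[1,\infty)\to(0,\infty)$ \defn{regular} if $T(q)/q^2$ is nondecreasing and $T(q)/q^3$ is nonincreasing.

\begin{theorem}\label{thm:main}
There is a decidable relation $R^*$ such that, for every regular $T$, every reduction from All-Edge $R^*$-Triangle to $R^*$-Triangle has oracle cost at least
\[\frac{1}{96}\,n^2\,T(n^{1/3})\]
for all sufficiently large $n$. This holds even if the oracle counts $R^*$-triangles.
\end{theorem}

The bound matches \cite{VW10} up to a constant factor. Taking $T(q)=q^{3-\eps}$ recovers \cite[Theorem 1]{SVX26}, since a black-box reduction must work for $R^*$. The theorem also covers subpolynomial savings such as $T(q)=\Theta(q^3/2^{\sqrt{\log q}})$, the kind that arise in combinatorial Boolean matrix multiplication.

Theorem~\ref{thm:main} separates the problems themselves in a relativized sense. On a machine with an instruction that solves $q$-vertex $R^*$-Triangle in $q^c$ steps, detection takes time $O(n^c)$ and all-edge detection takes time $\Theta(n^{2+c/3})$.

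The relation $R^*$ is artificial and expensive to decide, and we prove no lower bound for a natural relation. For deterministic uniform reductions, however, we can put both problems in polynomial time (Proposition~\ref{prop:P}).

\subsection{Reducing listing to all-edge detection}

From now on $2\le c\le3$. To \emph{list $t$ triangles} is to output $t$ distinct $R$-triangles, or all of them if there are fewer. A reduction is \emph{non-duplicitous} if no query uses a weight more often than the input does. For such black-box reductions, \cite[Theorem 6]{SVX26} gives the lower bound $n^{9/(6-c)-o(1)}$ on listing $n^2$ triangles. The unrestricted case is left open there.

\begin{theorem}\label{thm:listlb}
Let $T(q)=q^c$. Every reduction from listing $n^2$ $R^*$-triangles to All-Edge $R^*$-Triangle has oracle cost $\Omega(n^{\alpha}/\log^2n)$, where
\[\alpha=\frac{9}{6-c}\quad\text{if } c\ge\frac94,\qquad\qquad \alpha=\frac{4c+3}{5}\quad\text{if } c\le\frac94.\]
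For non-duplicitous reductions, one can take $\alpha=9/(6-c)$ for every $c$.
\end{theorem}

Since $\alpha>c$ for $c<3$, there is no tight black-box reduction between these problems. We also show that the exponent $9/(6-c)$ is attained.

\begin{theorem}\label{thm:listub}
Let $T(q)=q^c$ and $n^2\le t\le n^3$. There are black-box reductions from listing $t$ triangles to all-edge detection that query only induced subgraphs and have the following guarantees.
\begin{enumerate}
\item[(i)] The first has oracle cost $\Ot(B)$, where $B=n^3(t/n^3)^{3(3-c)/(6-c)}$. It runs in time $\Ot(B)$, apart from $\Ot(1)$ calls to ordinary triangle listing on unweighted graphs with $O(n)$ vertices and $\Ot(B)$ triangles.
\item[(ii)] The second has oracle cost and running time $\Ot(n^3(t/n^3)^{2(3-c)/(5-c)})$.
\end{enumerate}
For $t=n^2$, the exponents are $9/(6-c)$ and $(9-c)/(5-c)$.
\end{theorem}

Part (i) closes the gap between Theorems 11 and 12 of \cite{SVX26} for $n^2$ triangles. Part (ii) is essentially the algorithm of Bj\"orklund, Pagh, Vassilevska Williams and Zwick \cite{BPVZ14}, with the oracle replacing matrix multiplication. We record it because it improves \cite[Theorem 5]{SVX26} without assuming $\omega=2$. The table compares the exponents for $t=n^2$.

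\begin{center}
\begin{tabular}{lccc}
 & $c=2$ & $c=9/4$ & $c=5/2$\\\hline
Time, \cite{SVX26}, assuming $\omega=2$ & 2.386 & 2.484 & 2.612\\
Time, Theorem~\ref{thm:listub}(ii) & 2.333 & 2.455 & 2.600\\
Oracle cost, \cite{SVX26} & 2.303 & 2.427 & 2.581\\
Oracle cost, Theorem~\ref{thm:listub}(i) & 2.250 & 2.400 & 2.571\\
Unrestricted lower bound, Theorem~\ref{thm:listlb} & 2.200 & 2.400 & 2.571
\end{tabular}
\end{center}

Two gaps remain. For $c<9/4$, we do not know whether duplicating weights lowers the exponent of the oracle cost; it can do so by at most $1/20$. We also do not know whether the running time can match the oracle cost. By part (i), it can if $t$ ordinary triangles can be listed in time $(n^2+t)^{1+o(1)}$. A lower bound on time with exponent above $9/(6-c)$ would therefore give a superlinear lower bound for ordinary triangle listing.

\subsection{Relating ``rotated'' matrix products}

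\emph{All-$IJ$ detection} is all-edge detection with the output restricted to edges between $I$ and $J$. Dominance product and Boolean $(\min,+)$-product correspond to the all-$IJ$ and all-$JK$ problems of one relation. In \cite{SVX26}, each rotation is reduced to the other with exponent $(9-2c)/(4-c)$, and this is shown to be optimal for non-duplicitous black-box reductions. For $c\ge5/2$ we remove both restrictions.

\begin{theorem}\label{thm:rot}
Let $T(q)=q^c$. For the relation $R^*$, every reduction from all-$JK$ detection to all-$IJ$ detection has oracle cost $\Omega(n^\beta/\log^2 n)$, where
\[\beta=\frac{9-2c}{4-c}\quad\text{if } c\ge\frac52,\qquad\qquad \beta=1+\frac{2c}{3}\quad\text{if } c\le\frac52.\]
For non-duplicitous reductions, one can take $\beta=(9-2c)/(4-c)$ for every $c$.
\end{theorem}

\section{Technical overview}

\subsection{Proof ideas}

\textbf{Fixing the relation.} We hide $R$-triangles at random and simulate the oracle using two resources: probes of individual triangles, and a few arbitrary yes/no questions. A cheap reduction uses little of either, so it succeeds with exponentially small probability. If it must solve $n^3$ independent inputs, this probability is small enough for a union bound over all programs and all advice.

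\medskip\noindent
\textbf{Listing.} Edges in few $R$-triangles are handled by random partitioning, which leaves a sparse graph. If the neighbourhood of a vertex spans many remaining edges, we process those edges together, as in \cite{SVX26}. That paper processes the batch recursively. We instead keep, for each edge, a lower bound on its number of $R$-triangles. Each batch either finishes an edge or doubles its bound, and few edges can have a large bound.

\medskip\noindent
\textbf{Duplicated weights.} We must limit how many distinct triangles of a sparse random graph one query can usefully contain. We colour the part $K$ of the \emph{input} at random. Each colour class has a short description, from which many $IJ$-edges of the input can be predicted. Useful copies of one edge lie in triangles with different $K$-vertices, so the colouring also spreads out the duplicates. A union bound shows that no short description predicts a random graph well.

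\subsection{Structure of the paper}

Section~\ref{sec:prelim} analyses a guessing game. Section~\ref{sec:fixed} constructs $R^*$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:ub} proves Theorem~\ref{thm:listub}, and Section~\ref{sec:dup} proves Theorems~\ref{thm:listlb} and~\ref{thm:rot}.

\subsection{Background and related work}

From \cite{SVX26} we take the view of $R$ as a hidden hypergraph, the use of sparse random graphs as hard inputs, and the device of putting into $R$ every triple that does not come from an input triangle. Lemma~\ref{lem:load} extends their union bound for induced packings to repeated weights.

Arbitrary questions in decision trees are the help bits of Nisan, Rudich and Saks \cite{NRS99}, and our analysis of them resembles Drucker's proof of a direct product theorem \cite{Dru12}. Passing from a random oracle to a fixed one goes back to Bennett and Gill \cite{BG81}. Defeating advice by playing many instances at once is also a known technique; see \cite{CGLQ20}.

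Alman and Vassilevska Williams \cite{AV26} recently refuted the APSP and 3SUM hypotheses. Our results use no hardness hypothesis.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$.

The \defn{guessing game} has $\Gamma$ groups of $\ell$ cells each. Each group has an independent uniform \emph{secret} $z\in[2\ell]$. If $z\le\ell$, the group is \emph{occupied} and its $z$th cell is \emph{marked}. A player may \emph{probe} a cell to learn whether it is marked, or ask any yes/no \emph{question} about the secrets. The player succeeds by naming exactly the occupied groups.

\begin{lemma}\label{lem:game}
A player who makes at most $P$ probes and asks at most $A$ questions succeeds with probability at most $2^{A-\Gamma}e^{P/\ell}$.
\end{lemma}

\begin{proof}
Answer the questions by coin flips, stopping the player if a budget would be exceeded. This loses a factor of at most $2^A$ in the success probability. We may therefore assume that $A=0$, and that the player is deterministic and never repeats a probe.

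Give a group the value $1$ if its marked cell has been found, and the value $\ell/(2\ell-u)$ if it has had $u$ probes, all negative. This is the conditional probability that the best guess about the group is right. The secrets remain independent given the probe results, so the conditional success probability is at most the product $\Psi$ of the values. Initially $\Psi=2^{-\Gamma}$.

Probing a group of value $1$ changes nothing. After a probe of any other group, its expected value is
\[\frac1{2\ell-u}+\frac{2\ell-u-1}{2\ell-u}\cdot\frac{\ell}{2\ell-u-1}=\Bigl(1+\frac1\ell\Bigr)\frac{\ell}{2\ell-u}.\]
Hence at the end $\mathbb E\Psi\le2^{-\Gamma}(1+1/\ell)^P$.
\end{proof}

\section{Lower bounds for a fixed relation}\label{sec:fixed}

We build $R^*$ from finite pieces, each of which embeds a guessing game in a set of inputs.

\begin{definition}
A \defn{stage} of size $n$ consists of the following.
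\begin{itemize}
\item A graph $G$ with distinct edge weights, which is the disjoint union of $n^3$ inputs $G_x$, each with $n$ vertices per part.
\item In each $G_x$, a choice of $n^2$ disjoint groups of $\ell$ triangles. These triangles are the cells of a guessing game with $\Gamma=n^5$. Triangles in no group are unmarked.
\item A task whose correct output on $G_x$ reveals which groups of $G_x$ are occupied, when the $R$-triangles are the marked triangles.
\item A type of oracle, and a nonnegative rational or infinite \defn{charge} $\phi(Q)$ for each query $Q$. The charge depends only on the number of vertices of $Q$ and on whether $Q$ repeats a weight.
\end{itemize}
\end{definition}

The secrets determine a relation as follows. The weight triple of a triangle of $G$ is in $R$ exactly when the triangle is marked. Every other triple containing a weight of $G$ is in $R$. On triples containing no weight of $G$, the relation is arbitrary and known to the player.

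The stage is \defn{sound} if the player can answer any adaptive sequence of queries of total charge $\Phi<\infty$ using at most $\ell(\Phi+\Gamma/16)$ probes and $6\Phi$ questions.

\begin{lemma}\label{lem:fix}
Suppose that for every large $n$ one can compute a list of at most $n$ sound stages of size $n$, with computable charges. Then, after renaming weights, there is a decidable relation $R$ with the following property. For all large $n$ and each listed stage of size $n$, every reduction from its task to its oracle has a run of total charge more than $n^2/32$ on some $G_x$. The weights of $G_x$ lie in $[n^7]$.
\end{lemma}

\begin{proof}
Give the stages consecutive disjoint intervals of weights, in order of size. Those of size at most $n$ use at most $\sum_{m\le n}m\cdot m^3\cdot3m^2\le n^7$ weights. Choose all secrets independently. Let $R$ contain every triple except the weight triples of the unmarked triangles of the stages.

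By a \emph{program} we mean a string of at most $2n^4$ bits, specifying code, word size and advice, whose execution is cut off after $n^4$ steps. For large $n$, any given reduction acts as a program. A program \emph{wins} a stage if, on each $G_x$, it has probability at least $1/3$ of being correct with total charge at most $n^2/32$.

Fix a stage and a program, and condition on the secrets of all other stages. The player runs the program on every $G_x$ with independent coins, giving up if a run is about to exceed charge $n^2/32$. Then $\Phi\le\Gamma/32$. By soundness and Lemma~\ref{lem:game}, the player succeeds with probability at most
\[2^{6\Gamma/32-\Gamma}e^{3\Gamma/32}\le2^{-\Gamma/2}.\]
For any secrets on which the program wins, the player succeeds with probability at least $3^{-n^3}$. Let $\mathcal B_n$ be the event that some program wins some stage of size $n$. It follows that
\[\Pr[\mathcal B_n]\le n\cdot2^{2n^4+1}\cdot3^{n^3}\cdot2^{-n^5/2}\le2^{-n}\]
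for all $n\ge n_1$, where $n_1\ge3$ is a constant. So $\mathcal B=\bigcup_{n\ge n_1}\mathcal B_n$ has probability at most $1/4$. Any choice of secrets outside $\mathcal B$ gives the required lower bound.

It remains to make this choice computably. The weights that programs can write at size $n$ have a computable bound, so $\mathcal B_n$ is a computable condition on finitely many secrets. Together with $\Pr[\mathcal B_n]\le2^{-n}$, this lets us approximate, to any precision, the probability of $\mathcal B$ conditioned on the values of finitely many secrets. Fix the secrets one at a time, choosing the $i$th so that this probability rises by at most $2^{-i-2}$. It never exceeds $1/2$. The resulting sequence lies in no $\mathcal B_n$, since otherwise a finite prefix would force the probability to be $1$.
\end{proof}

We define $R^*$ by applying Lemma~\ref{lem:fix} to the stages of Lemmas~\ref{lem:count} and~\ref{lem:stages}. There are $O(\log n)$ of these of each size.

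\begin{lemma}\label{lem:count}
Let every $G_x$ be complete tripartite, with one group for each $IJ$-edge consisting of the $\ell=n$ triangles on it. Let the task be all-edge detection, and let the oracle count $R$-triangles. For a query with $q$ vertices, put $h=q^3/n$ and
\[\phi=h\quad\text{if }h\le1,\qquad\qquad\phi=1+\lceil\log h\rceil\quad\text{if }h>1.\]
This stage is sound.
\end{lemma}

\begin{proof}
For a triangle $\tau$ of $G$, let $m_\tau$ be the number of triangles of the query with the same weight triple. The answer is a known number plus the sum of $m_\tau$ over the marked $\tau$. Also $\sum_\tau m_\tau\le q^3=hn$.

If $h\le1$, probe every $\tau$ with $m_\tau>0$. This takes at most $n\phi$ probes.

If $h>1$, first probe every $\tau$ with $m_\tau>h$, which takes at most $n\le n\phi$ probes. Let $U$ be the set of triangles with $m_\tau>0$ that have never been probed. Ask whether more than $16h$ members of $U$ are marked.
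\begin{itemize}
\item If so, probe all of $U$. This uses at most $hn$ probes and finds more than $16h$ new marked cells. There are at most $\Gamma$ marked cells, so this case uses at most $n\Gamma/16$ probes over the whole sequence of queries.
\item If not, the unknown part of the answer is an integer between $0$ and $16h^2$. Ask for its binary digits.
\end{itemize}
The number of questions is at most $1+\lceil\log(16h^2+1)\rceil\le6+2\lceil\log h\rceil\le6\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By regularity, $T(q)/T(n^{1/3})$ is at least $h$ when $h\le1$, and at least $h^{2/3}$ when $h>1$. In the second case $3h^{2/3}\ge3+2\ln h\ge\phi$. Every query therefore satisfies $T(q)\ge\phi\,T(n^{1/3})/3$. By Lemma~\ref{lem:fix}, some run has total charge more than $n^2/32$.
\end{proof}

\subsection{Interpretation for efficiently decidable relations}

Against deterministic reductions, a direct adversary gives a much cheaper relation. For this relation, both triangle problems take polynomial time on polynomially bounded weights.

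\begin{proposition}\label{prop:P}
There is a relation $R'$, decidable in time polynomial in the absolute values of the weights, with the following property. For no regular $T$ is there a deterministic reduction without advice from All-Edge $R'$-Triangle to $R'$-Triangle of oracle cost $o(n^2T(n^{1/3}))$.
\end{proposition}

\begin{proof}
Enumerate the deterministic algorithms so that each appears infinitely often. For each in turn, choose $n$ larger than all weights seen so far and than the time spent so far. Run the algorithm for $n^4$ steps on a complete tripartite graph with distinct weights in $(n,n+3n^2]$. The triangles of this graph start out undecided, and we accept each into $R'$ or reject it. Triples that come from no such graph are outside $R'$.

If a query contains an accepted triple, answer yes. Otherwise, if it contains at most $n$ distinct undecided triples, reject them and answer no. In the remaining case, accept one of them, reject the other undecided triangles on the same $IJ$-edge of the input, and answer yes.

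A query decides at most $\min(q^3,n)\le nT(q)/T(n^{1/3})$ triangles. If the total cost is below $n^2T(n^{1/3})$, some triangle is undecided at the end, and its $IJ$-edge lies in no accepted triangle. Decide this triangle so that the output on that edge is wrong. In all cases, reject whatever remains undecided. The answers given stay correct.

A triple with entries of absolute value at most $W$ is affected only by rounds with $n\le W$. These rounds can be carried out in time $W^{O(1)}$.
\end{proof}

\section{Upper bounds for listing}\label{sec:ub}

In this section a query with $q$ vertices costs $q^c$. Logarithmic factors and failure probabilities refer to the size of the original input.

We use the standard method for finding witnesses \cite{Sei95}. In any induced subgraph, $\Ot(1)$ queries find, with high probability, one $R$-triangle on every edge that has one. To do this for the edges between two parts, sample the third part $O(\log n)$ times at each rate $2^{-a}$. For each sample, bit position and bit value, query the two parts together with the sampled vertices whose names have that bit value. For each edge in an $R$-triangle, some sample contains exactly one witness with high probability. The answers then certify this and spell out its name.

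The next lemma is a rectangular form of a subroutine from \cite{SVX26}.

\begin{lemma}\label{lem:box}
Let $X,Y$ be subsets of two different parts, each of size at most $d$, where $d\ge1$. Let $F$ be a set of edges between them, and let $D\ge n/d$ be an integer. With oracle cost and time $\Ot(d^2n(D/n)^{3-c})$, one can list a set of $R$-triangles such that the following holds with high probability. For each $e\in F$, if fewer than $D$ listed triangles contain $e$, then all $R$-triangles on $e$ are listed.
\end{lemma}

\begin{proof}
Put $s=\lceil n/(8D)\rceil\le d$. Split $X$ and $Y$ into blocks of size $s$, and split the third part randomly into blocks of size $s$, allowing one smaller block in each. Find witnesses in every triple of blocks, and repeat the process $O(\log n)$ times. The cost is $\Ot(d^2n\,s^{c-3})$, as claimed.

Two given vertices of the third part share a block with probability at most $1/(8D)$. If $e$ has at most $2D$ witnesses, each is the only one in its block with probability at least $3/4$, so all are found. Otherwise, fix $2D$ witnesses. The expected number that share a block with another of them is at most $D/2$. So with probability at least $1/2$ they meet at least $D$ blocks, and we find at least $D$ triangles on $e$.
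\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:listub}]
We first give a procedure that either lists all $R$-triangles or correctly reports that there are more than $t$. It makes this report as soon as it has found more than $t$. Set
\[\theta=t/n^3,\qquad p=\theta^{(3-c)/(6-c)},\qquad D_0=\lceil n\theta/p\rceil,\qquad d=12np,\qquad b=n^2p^3.\]
Then $B=n^3p^3=nb$. Since $\theta\ge1/n$, we also have
\begin{equation}\label{eq:par}
(D_0/n)^{3-c}=O(p^3),\qquad t/D_0\le n^2p,\qquad D_0\ge n/d.
\end{equation}

After Lemma~\ref{lem:box} is applied to an edge with parameter $D$, we call the edge \emph{finished} if fewer than $D$ triangles were listed on it. Otherwise it is \emph{live at level $D$}. Until the procedure reports, at most $3t/D$ edges ever reach level $D$. The \emph{link} of a vertex $v$ is the set of live edges $xy$ for which $vx$ and $vy$ are live.

\begin{enumerate}
\item Apply Lemma~\ref{lem:box} with parameter $D_0$ to the edges between each pair of whole parts. Call a vertex \emph{low} if it now has at most $d$ live edges.
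\item For $D=D_0,2D_0,4D_0,\dots$ up to $n$, do the following for each low vertex $v$ in turn. Test the number of level-$D$ edges in its link, accepting if it is at least $2b$ and rejecting if it is at most $b$. On acceptance, apply Lemma~\ref{lem:box} to these edges with parameter $2D$, taking $X$ and $Y$ to be the live neighbourhoods of $v$.
\item List the triangles of live edges that contain a low vertex, and check each with a three-vertex query.
\item Start afresh, with the same $t$, on the subgraph induced by the vertices that are not low. Use brute force once $n^3\le t$.
\end{enumerate}

Every $R$-triangle contains a finished edge, is checked in Step 3, or survives to Step 4. So the procedure is correct.

By \eqref{eq:par}, Step 1 costs $\Ot(B)$ and leaves at most $3n^2p$ live edges. Hence at most $6n^2p/d=n/2$ vertices are not low.

The test in Step 2 needs no queries. It succeeds with high probability after sampling $\Ot(d^2/b)=\Ot(1/p)$ pairs of neighbours of $v$. Each acceptance permanently removes at least $b$ edges from level $D$, so there are at most $3t/(Db)$ acceptances at that level. Their total cost is
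\[\Ot\Bigl(\frac{t}{Db}\cdot d^2n\Bigl(\frac Dn\Bigr)^{3-c}\Bigr).\]
As $c\ge2$, this is largest at $D=D_0$. There, by \eqref{eq:par}, it is $\Ot(p^{-2}\cdot n^3p^2\cdot p^3)=\Ot(B)$.

After its turn at level $D$, a low vertex has at most $2b$ level-$D$ edges in its link, and no edge enters level $D$ later. Step 3 therefore checks $O(nb\log n)=\Ot(B)$ triangles. They are found by three unweighted listing calls, each with one part restricted to its low vertices.

Step 4 halves $n$, and for fixed $t$ the value $B$ is increasing in $n$. The final brute force costs $O(t)=O(B)$. So the whole procedure meets the bounds in (i).

For (ii), take $p=\theta^{(3-c)/(5-c)}$, define $D_0$ and $d$ as before, and omit Step 2. In Step 3, scan all pairs of live neighbours of each low vertex. Step 1 takes time $\Ot(n^3(\theta/p)^{3-c})=\Ot(n^3p^2)$, and Step 3 takes time $O(nd^2)=O(n^3p^2)$.

Finally, consider a graph with any number of $R$-triangles. Run the procedure with parameter $2t$. If it reports, use binary search to find $x$ such that it lists everything when $I$ is restricted to its first $x$ vertices, but reports for $x+1$. One vertex lies in at most $n^2\le t$ triangles, so the list for $x$ has at least $t$ members.
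\end{proof}

\section{Lower bounds when weights may be duplicated}\label{sec:dup}

Let $G$ be a tripartite graph with distinct weights and parts $I,J,K$ of size $N$. Put $L=\lceil\log N\rceil$.

\begin{definition}
A weighted tripartite graph $Q$ is \defn{faithful} if each of its triangles has the weight triple of a triangle of $G$, called its \defn{image}. A \defn{packing} is a set of triangles of a faithful graph with distinct images. Its \defn{load} is the largest number of members that share an $IJ$-edge of $Q$.
\end{definition}

A faithful graph may repeat weights, and one of its vertices may stand for different vertices of $G$ in different triangles. We will show that packings are nevertheless small when $G$ is random.

A \emph{sketch} on $[q]$ is a set of triples $(u,v,y)\in[q]^2\times(I\cup J)$. It \emph{predicts} $(i,j)$ at position $(a,b)\in[q]^2$ if $(i,j)$ is the only pair in $I\times J$ such that, for some $v$, the sketch contains both $(a,v,i)$ and $(b,v,j)$. Write $m(e)$ for the number of positions at which it predicts $e$. Then $\sum_em(e)\le q^2$.

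\begin{definition}
A bipartite graph $F\subseteq I\times J$ is \defn{$p$-scattered} if the following hold.
\begin{enumerate}
\item[(S1)] Any $x$ vertices span at most $2px^2+12xL$ edges of $F$.
\item[(S2)] For all $q,h\in[N^2]$, every sketch on $[q]$ with $s$ triples satisfies
\[\sum_{e\in F}\min(m(e),h)\le2pq^2+12hsL.\]
\end{enumerate}
\end{definition}

Both conditions pass to subgraphs, and both can be checked by a finite computation.

\begin{lemma}\label{lem:random}
If each pair of $I\times J$ is included in $F$ independently with probability $p$, then $F$ is $p$-scattered with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $Z=\sum_{e\in F}c_e$, where the coefficients $c_e\in[0,h]$ have total at most $S$ over $I\times J$. Then $\mathbb E\exp(Z/h)\le\exp(2pS/h)$, so $\Pr[Z>2pS+hy]\le\exp(-y)$.

For (S1), take $h=1$ and $y=12xL$, and sum over the at most $(2N)^x$ sets of each size $x\ge1$. For (S2), the empty sketch is trivial. For each $s\ge1$ there are at most $N^4(2N^5)^s\le N^{10s}$ choices of $q$, $h$ and the sketch. Each fails with probability at most $N^{-12s}$.
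\end{proof}

The next lemma is the one that controls duplication.

\begin{lemma}\label{lem:load}
Suppose the $IJ$-side of $G$ is $p$-scattered. Let $\cS$ be a packing of load at most $\lambda$ in a $q$-vertex graph $Q$, and suppose each $IJ$-edge of $G$ lies in at most $\Delta$ images of members of $\cS$. Then
\[|\cS|=O\bigl(q^2L\,(1+p\lambda+\sqrt{p\Delta})\bigr).\]
\end{lemma}

\begin{proof}
We may assume that $\lambda\ge1$ and $1\le\Delta\le N$. Since $|\cS|\le N^3$, we may also assume $q\le N^2$. Set
\[r=\bigl\lceil4\lambda+\sqrt{\Delta/p}\,\bigr\rceil,\qquad h=\lceil4\Delta/r\rceil\le N.\]
Colour the vertices of $K$ independently and uniformly with $r$ colours. Give each member of $\cS$ the colour of the $K$-vertex of its image. Two members with the same $IJ$-weight have images with different $K$-vertices, so they get the same colour with probability $1/r$.

Discard a member if another member of its colour has the same $IJ$-edge in $Q$, or if at least $h$ other members of its colour have the same $IJ$-weight. By Markov's inequality, this happens with probability at most $\lambda/r+\Delta/(rh)\le1/2$. Fix a colouring under which at least half of $\cS$ is kept.

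Form one sketch for each colour $\chi$. For every kept member $abv$ of colour $\chi$, with image $ijk$, include the triples $(a,v,i)$ and $(b,v,j)$. Let $s_\chi$ be the size of this sketch. The weight of $av$ determines both $i$ and $k$, and the weight of $bv$ determines both $j$ and $k$. So each edge of $Q$ contributes at most one triple, to at most one sketch, and $\sum_\chi s_\chi\le q^2$.

We claim that the sketch predicts $(i,j)$ at $(a,b)$ for each such member. Suppose it contains $(a,v',i')$ and $(b,v',j')$. Then $abv'$ is a triangle of $Q$, so by faithfulness it has an image. The weight of $ab$ forces that image to contain the edge $ij$. The weights of $av'$ and $bv'$ then give $i'=i$ and $j'=j$, proving the claim.

The kept members of colour $\chi$ have distinct positions $(a,b)$, and at most $h$ of them share an $IJ$-weight. By (S2), there are at most $2pq^2+12hs_\chi L$ of them. Summing over colours gives
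\[|\cS|/2\le2rpq^2+12hq^2L.\]
Finally, $rp\le1+4p\lambda+\sqrt{p\Delta}$ and $h\le1+4\sqrt{p\Delta}$.
\end{proof}

For small queries we need bounds that do not involve the load.

\begin{lemma}\label{lem:size}
Let $\cS$ be a packing in a $q$-vertex graph $Q$.
\begin{enumerate}
\item[(i)] If the $IJ$-side of $G$ is $p$-scattered, then $|\cS|=O(q^2L\,(1+pq))$.
\item[(ii)] If all three sides are $p$-scattered, then $|\cS|=O(q^2L^2(1+p^3q))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $v$ in the third part of $Q$ and $k\in K$, let $d_{vk}$ count the edges at $v$ whose weight belongs to an edge of $G$ at $k$. The members through $v$ whose images contain $k$ give distinct $IJ$-edges of $G$, spanned by at most $d_{vk}$ vertices. By (S1), there are at most $2pd_{vk}^2+12d_{vk}L$ of them. Sum this bound using $d_{vk}\le q$ and $\sum d_{vk}\le q^2$.

(ii) Put $\delta=\lceil1/p\rceil$, and call an edge of $G$ \emph{rich} if it lies in at least $\delta$ images. For each rich $IJ$-edge, select exactly $\delta$ members whose images contain it. For each other $IJ$-edge, select all such members. By Lemma~\ref{lem:load} with $\lambda=\Delta=\delta$, we have selected $O(q^2L)$ members. The same argument applies to the other two sides. Hence the rich edges form a graph $H$ with $m=O(pq^2L)$ edges, and all but $O(q^2L)$ images are triangles of $H$.

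It remains to count the triangles of $H$. By (S1), any $x$ vertices span at most $6px^2+36xL$ edges of $G$. If a subgraph of $H$ has $x$ vertices and minimum degree $d\ge1$, then $x\le2m/d$, and so
\[d\le12px+72L\le24pm/d+72L.\]
Thus $d=O(\sqrt{pm}+L)$. By repeatedly removing a vertex of minimum degree, we can order $H$ so that each vertex $v$ has $d_v=O(\sqrt{pm}+L)$ later neighbours. Count each triangle at its first vertex. Since $\sum_vd_v=m$, the total is at most
\[\sum_v(6pd_v^2+36d_vL)=O\bigl((pm)^{3/2}+mL\bigr)=O\bigl(L^2(p^3q^3+q^2)\bigr).\qedhere\]
\end{proof}

\subsection{Interpretation in terms of fine-grained reductions}

We now define the remaining stages of size $n$. Here $G$ is the union of all $n^3$ inputs, so $N=n^4$ and $L=O(\log n)$. The parameter $p$ ranges over the powers of two in the stated intervals, and $C$ is a large absolute integer constant.

\medskip\noindent
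\textbf{Listing stages}, for $n^{-1/4}\le p\le1$. Choose $G$ so that all three sides are $p$-scattered, each edge lies in at most $2np^2$ triangles, and each $G_x$ has at least $n^3p^3/4$ triangles. Form the groups arbitrarily, with $\ell=\lfloor np^3/4\rfloor$. The task is to list $n^2$ triangles, which reveals all the marked triangles of $G_x$. The oracle is all-edge detection, and the charge is
\[\phi=CL^2q^2\bigl(1+\min(p^3q,\,np^4)\bigr)/\ell.\]
If $p<n^{-1/5}$, a query that repeats a weight has infinite charge instead.

\medskip\noindent
\textbf{Rotation stages}, for $n^{-1/2}\le p\le1$. In each $G_x$ the $IK$- and $JK$-sides are complete. Choose the $IJ$-side of $G$ to be $p$-scattered, with each vertex of $J$ having at least $\ell=\lfloor np/2\rfloor$ neighbours in $I$. Each $JK$-edge gets a group of $\ell$ triangles containing it. The task is all-$JK$ detection, the oracle is all-$IJ$ detection, and the charge is
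\[\phi=CL^2q^2\bigl(1+\min(pq,\,np^2)\bigr)/\ell.\]
If $p<n^{-1/3}$, a query that repeats a weight has infinite charge instead.

\begin{lemma}\label{lem:stages}
For large $n$, these stages exist, can be computed, and are sound.
\end{lemma}

\begin{proof}
Within each $G_x$, include each edge of a side that must be scattered independently with probability $p$. That side of $G$ is then a subgraph of the random graph in Lemma~\ref{lem:random}. By Chernoff bounds, with high probability all degrees on these sides are at least $np/2$. In a listing stage, moreover, any two vertices in different parts of one $G_x$ have between $np^2/2$ and $2np^2$ common neighbours. So a suitable $G$ exists, and exhaustive search finds one.

We describe how the player answers a query $Q$ on its $IJ$-edges. In a listing stage, the other two sides are treated symmetrically, each starting from the original $Q$.

If the weight of an $IJ$-edge is not a weight of $G$, its answer does not depend on the secrets. If its weight is a weight of $G$ and it lies in a triangle with no image, its answer is yes. Delete the $IJ$-edges of these two kinds. The remaining graph is faithful, and the remaining $IJ$-edges have lost no triangles.

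Take these edges one at a time. For each, probe the cells that are images of its triangles and have not yet been probed, stopping after $\ell$ probes. If unprobed cells remain, obtain the answer for this edge with one question. Choosing one triangle of $Q$ for each probe gives a packing $\cS$ of load at most $\ell$. The player uses $|\cS|$ probes and at most $|\cS|/\ell$ questions. It therefore suffices to show that $|\cS|\le\ell\phi/3$ when $\phi$ is finite.

Lemma~\ref{lem:size} gives the bound with the first term of each minimum. For the second term we use Lemma~\ref{lem:load}, noting that $p\ell\le np^4$ in a listing stage and $p\ell\le np^2$ in a rotation stage. The term $\sqrt{p\Delta}$ is bounded as follows.
\begin{itemize}
\item If $Q$ repeats no weight, take $\Delta=\ell$. Then $\sqrt{p\Delta}\le1+p\ell$.
\item In a listing stage with $p\ge n^{-1/5}$, take $\Delta=2np^2$. Then $\sqrt{p\Delta}=\sqrt{2np^3}\le2np^4$.
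\item In a rotation stage with $p\ge n^{-1/3}$, take $\Delta=n$. Then $\sqrt{p\Delta}=\sqrt{np}\le np^2$.\qedhere
\end{itemize}
\end{proof}

In the last two proofs, we round each value of $p$ up to a power of two. This affects only constant factors.

\begin{proof}[Proof of Theorem~\ref{thm:listlb}]
Since $2\le c\le3$,
\[\min(p^3q,np^4)\le(p^3q)^{c-2}(np^4)^{3-c}=q^{c-2}n^{3-c}p^{6-c}.\]
A query of finite charge in a listing stage therefore satisfies
\[\ell\phi\le CL^2q^c(1+n^{3-c}p^{6-c}).\]
By Lemma~\ref{lem:fix}, some run has $\sum\ell\phi>\ell n^2/32=\Omega(n^3p^3)$. If all its charges are finite, its oracle cost is
\[\Omega\bigl(\min(n^3p^3,\;n^cp^{c-3})/\log^2n\bigr).\]

Take $p=n^{-(3-c)/(6-c)}\ge n^{-1/4}$. Both terms then equal $n^{9/(6-c)}$. All charges are finite if the reduction is non-duplicitous. They are also finite if $p\ge n^{-1/5}$, which is the condition $c\ge9/4$.

For $c<9/4$, take $p=n^{-1/5}$ instead. The minimum is then $n^{(4c+3)/5}$.
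\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rot}]
In a rotation stage, $\min(pq,np^2)\le q^{c-2}n^{3-c}p^{4-c}$ and $\ell n^2=\Omega(n^3p)$. The same calculation gives oracle cost
\[\Omega\bigl(\min(n^3p,\;n^cp^{c-3})/\log^2n\bigr).\]
At $p=n^{-(3-c)/(4-c)}\ge n^{-1/2}$, both terms equal $n^{(9-2c)/(4-c)}$. All charges are finite if the reduction is non-duplicitous, or if $p\ge n^{-1/3}$, which is the condition $c\ge5/2$. For $c<5/2$, the choice $p=n^{-1/3}$ gives $n^{1+2c/3}$.
\end{proof}

\end{document}
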